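\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[parfill]{parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tC}{\widetilde{\mathcal{C}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\tM}{\widetilde{M}}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\dn}{dn}

\begin{document}

\title[Existence and uniqueness of Legendrian position]{Existence and uniqueness of Legendrian position for veering triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

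\begin{abstract}
We show that the veering triangulation of a pseudo-Anosov flow can be given Legendrian edges with respect to any supporting bicontact structure that is tame along the drilled orbits. For a bicontact structure on the closed manifold supporting an Anosov flow, tameness is automatic. We also show that the space of choices for the edges is weakly contractible. This strengthens a theorem of Tsang, which provides one such bicontact structure when the flow is Anosov with orientable foliations. As an application, steady position is unique up to isotopy of the edges.
\end{abstract}

\maketitle

\section{Introduction}

A pseudo-Anosov flow can be recorded combinatorially, by a veering triangulation, or geometrically, by a pair of contact structures. Tsang \cite{Tsa26} recently showed that in some cases the two records can be chosen to fit together. The goal of this paper is to show that they can be fitted together in general, that the contact structures may be prescribed, and that the fit is essentially unique.

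We begin by recalling the objects involved. Let $\phi$ be a pseudo-Anosov flow on a closed oriented 3-manifold $M$. Let $\cC$ be a nonempty finite set of closed orbits that includes the singular ones. When $\phi$ has no perfect fits relative to $\cC$, a construction of Agol and Gu\'eritaud produces a \textbf{veering triangulation} $\Delta$ of $M\setminus\cC$, whose edges are colored red and blue. Landry, Minsky and Taylor \cite{LMT23} showed that $\Delta$ can be put in \textbf{transverse position}: its faces are positively transverse to $\phi$, and its edges are transverse to the stable and unstable foliations, up to and including their endpoints on $\cC$.

A \textbf{bicontact structure} $(\xi_+,\xi_-)$ is a transverse pair of a positive and a negative contact structure, not necessarily coorientable. It \textbf{supports} $\phi$ if $\xi_+\cap\xi_-$ is tangent to the orbits. The link with Anosov flows is due to Mitsumatsu \cite{Mit95} and Eliashberg--Thurston \cite{ET98}. Following Hozoori \cite{Hoz25,Hoz26}, we call it \textbf{strongly adapted} if $\xi_+$ has a contact form, defined up to sign, whose Reeb direction lies in $\xi_-$. A transverse position is a \textbf{Legendrian position} if the blue edges are tangent to $\xi_+$ and the red edges are tangent to $\xi_-$.

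Tsang's main theorem \cite[Theorem 1.1]{Tsa26} says that if $\phi$ is Anosov with orientable stable and unstable foliations, then $\Delta$ has a Legendrian position for \emph{some} strongly adapted bicontact structure. That structure is manufactured from a Birkhoff section together with the edges. For a general pseudo-Anosov flow, the same paper obtains Legendrian edges for a structure defined only away from the singular orbits and the boundary orbits of a Birkhoff section.

Our first theorem drops the Anosov and orientability hypotheses, and replaces `some' by `every'. We call a supporting bicontact structure on $M\setminus\cC$ \textbf{tame} if it extends nondegenerately to the blow-up of $M$ along $\cC$ (Definition \ref{defn:tame}). This holds automatically along any nonsingular orbit across which the bicontact structure extends. Some such condition is necessary, see Remark \ref{rmk:tame}.

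\begin{thm}\label{thm:existence}
Let $\phi$ be a pseudo-Anosov flow on a closed oriented 3-manifold $M$ with no perfect fits relative to $\cC$, and let $\Delta$ be the associated veering triangulation.
\begin{enumerate}
\item For every tame bicontact structure supporting $\phi$, the triangulation $\Delta$ can be put in Legendrian position. If $\phi$ is Anosov, this applies to every supporting bicontact structure on $M$.
\item There is a tame, strongly adapted bicontact structure on $M\setminus\sing(\phi)$ that supports $\phi$.
\end{enumerate}
\end{thm}

Our second theorem addresses uniqueness. A \textbf{Legendrian skeleton} is the collection of edges of a Legendrian position in which no two edges leave an orbit of $\cC$ in the same direction of the orbit space. See Definition \ref{defn:skeleton} and Proposition \ref{prop:skeleton} for the precise meaning.

\begin{thm}\label{thm:parametric}
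In the setting of Theorem \ref{thm:existence}, let $n\ge0$ and let $(\xi^w_+,\xi^w_-)_{w\in D^n}$ be a continuous family of tame bicontact structures supporting $\phi$. Then every continuous choice of Legendrian skeleta for $w\in\partial D^n$ extends to a continuous choice for $w\in D^n$.

In particular, for each tame supporting bicontact structure, the space of Legendrian skeleta is nonempty and weakly contractible.
\end{thm}

Thus the blue edges, viewed as Legendrian arcs for $\xi_+$ with endpoints on $\cC$, have a well-defined Legendrian isotopy class, and so do the red edges for $\xi_-$.

\subsection{Steady position}

A transverse position is \textbf{steady} if, whenever an orbit segment joins two edges of the same color, the later edge is the steeper one in the orbit space. Here `steeper' means closer to the stable direction. This condition is what relates surgery on veering triangulations to surgery on flows in \cite[Corollary 1.3]{Tsa26}. Legendrian positions are steady, so Theorem \ref{thm:existence} recovers the existence of steady position \cite[Theorem 1.2]{Tsa26}. We obtain a converse and a uniqueness statement.

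\begin{cor}\label{cor:steady}
In the setting of Theorem \ref{thm:existence}, every steady skeleton is Legendrian for some tame supporting bicontact structure. Any two steady skeleta are isotopic through steady skeleta.
\end{cor}

\subsection{Strategy of proof}

In \cite{Tsa26}, one draws the edges in the orbit space, arranges their slopes at all crossings, and then lifts them. We go in the opposite direction. Over each edge rectangle we place a surface transverse to the flow, and we stack these surfaces in the order of the rectangles. We call such a system a \textbf{guide}. The edge of a rectangle is then taken to be a leaf of the characteristic foliation of its surface. It is Legendrian by construction, and it passes over and under the other edges correctly because the surfaces do.

Two difficulties remain. The first is that the leaf has to reach both vertices of the rectangle. To arrange this, we cut each rectangle along an unstable leaf, and make the two halves of its surface agree with annuli attached to the two vertex orbits. The second is that edges with a common vertex must have disjoint projections. We arrange this by pushing the guide backwards along the flow, which flattens all leaves at once. Pushing never destroys disjointness, and this is the source of the uniqueness.

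We use two results from earlier work: the anchors of \cite{LMT23}, which tell us where to cut, and Tsang's criterion for filling in faces once the edges are known. Finding Legendrian arcs inside a characteristic foliation is the idea behind the Legendrian realization principle \cite{Hon00}, which is applied to bicontact structures for a different purpose in \cite{BST26}. The guide is produced by a Hahn--Banach argument in the style of Sullivan \cite{Sul76}. No Birkhoff section is needed, and the flow is never replaced by an orbit equivalent one. We do not address the hexality conjectures of \cite{Tsa26}.

\subsection*{Outline of paper}

Sections \ref{sec:flows} and \ref{sec:veering} set up the background on flows and on veering triangulations. Theorem \ref{thm:existence}(2) is proved in Section \ref{sec:flows}. In Section \ref{sec:guide} we construct a guide, and in Section \ref{sec:edges} we explain how to extract edges from it. The remaining results are proved in Section \ref{sec:proofs}.

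\section{Pseudo-Anosov flows}\label{sec:flows}

\subsection{Orbit space and blow-up}

We use the smooth definition of pseudo-Anosov flows, as in \cite[Definition 2.4]{Tsa26}. Thus $\phi$ is smooth and uniformly hyperbolic away from the singular orbits. Each singular orbit has a bi-Lipschitz chart, smooth off the orbit, in which the orbits are those of the suspension of a linear pronged saddle. We fix these charts.

Write $G=\pi_1M$. Let $\cO\cong\R^2$ be the orbit space of the lifted flow on $\tM$. We draw its stable foliation vertically and its unstable foliation horizontally, with the flow pointing out of the page. Away from singular points, these foliations are tangent to uniquely integrable continuous line fields. The lifts of $\cC$ form a closed discrete set $\tC\subset\cO$, and no leaf contains two of its points. See \cite[Section 2]{Tsa26} for these standard facts.

As in Fried \cite{Fri83}, let $\hM$ be the compact manifold obtained by replacing each orbit of $\cC$ with its torus of normal directions, using the charts at singular orbits. Choose a smooth nonvanishing vector field $X$ on $\hM$ that directs the flow and equals the suspension vector field near the singular orbits. Parametrization plays no role in our theorems, so from now on $\phi^t$ denotes the flow of $X$, or the induced flow on $M$.

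Let $N$ and $\hO$ be the blow-ups of $\tM$ and $\cO$ along $\tC$. Then $N\to\hO$ is a smooth principal $\R$-bundle, and $G$ acts freely and properly on $N$ with quotient $\hM$. Points in one fiber are ordered, their difference is a real number, and we can take their convex combinations. A \textbf{section} will mean a section of this bundle, or of $\tM\to\cO$, over some subset.

The normal bundle $\nu=TM/T\phi$ extends smoothly over $\hM$. Near the boundary it is pulled back from the tangent planes of transverse discs, taken in flat coordinates at a singular orbit. The linearized flow $\Phi^t$ acts smoothly on $\nu$. It identifies the planes along each fiber of $N$, giving a plane $\nu_z$ for each $z\in\hO$. At interior points $\nu_z=T_z\cO$.

The splitting $\nu=\nu^s\oplus\nu^u$ extends continuously to $\hM$ and is uniformly hyperbolic. This needs comment only at a singular orbit. There $\nu^s$ is tangent to the stable prongs. Any other nearby orbit leaves the chart after a long time and close to an unstable prong, where $\nu^s$ is uniformly transverse to that prong. Flowing back, we see that $\nu^s$ converges to the stable direction of the model. Each vector of $\nu^s$ has forward images of arbitrarily small norm, by the model if its orbit eventually stays in a chart and by hyperbolicity otherwise. Compactness of $\hM$ makes the contraction uniform. The case of $\nu^u$ is symmetric.

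\subsection{Tame bicontact structures}

A plane field containing $X$ is the same thing as a line field in $\nu$. It is contact exactly when the line rotates with nonzero speed relative to $\Phi^t$, and its sign is given by the sense of rotation.

\begin{defn}[Tame]\label{defn:tame}
A bicontact structure $(\xi_+,\xi_-)$ on $M\setminus\cC$ supporting $\phi$ is \textbf{tame} if the line fields $\ell_\pm=\xi_\pm/T\phi$ extend to smooth line fields in $\nu$ over $\hM$ that are everywhere distinct and everywhere rotate with nonzero speed. We give the set of tame structures the $C^\infty$ topology on $\hM$.
\end{defn}

The next lemma is classical for Anosov flows \cite{Mit95,ET98}.

\begin{lem}\label{lem:sweep}
Suppose $(\xi_+,\xi_-)$ is tame, and let $z\in\hO$. As $x$ moves up the fiber over $z$, the lines $\ell_\pm(x)\subset\nu_z$ move monotonically from the horizontal to the vertical. The line $\ell_-(x)$ sweeps out the lines of positive slope, and $\ell_+(x)$ sweeps out those of negative slope.
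\end{lem}

\begin{proof}
The two lines rotate in opposite senses and never meet. So they have limits at both ends of the fiber, and together they turn through an angle of at most $\pi$. Suppose a forward limit were not $\nu^s$. By hyperbolicity, the angle in $\hM$ between that line field and $\nu^u$ would tend to zero along the forward orbit. This is impossible, since $\nu^u$ is invariant and the rotation speed is bounded below. Likewise both backward limits are $\nu^u$. The senses of rotation determine which line sweeps out which interval.
\end{proof}

The following proposition is Theorem \ref{thm:existence}(2). For Anosov flows it is due to Hozoori \cite{Hoz25,Hoz26}, and we use the same kind of averaging argument.

\begin{prop}\label{prop:adapted}
There is a tame, strongly adapted bicontact structure on $M\setminus\sing(\phi)$ supporting $\phi$.
\end{prop}

\begin{proof}
In this proof we blow up only the singular orbits. Choose continuous sections $\beta_u,\beta_s$ of $\nu^*$ with kernels $\nu^s,\nu^u$, such that $\ker(\beta_u+\beta_s)$ has negative slope. Since $\nu$ is oriented, this can be done globally up to a common sign. Along an orbit, write
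\[
(\Phi^t)^*\beta_u=e^{U(t)}\beta_u,\qquad (\Phi^t)^*\beta_s=e^{-S(t)}\beta_s.
\]
There are uniform constants $c,C>0$ such that the increments of $U$ and $S$ over any interval of length $r$ lie between $cr-C$ and $Cr+C$. By rescaling $\beta_u$ and $\beta_s$, we can replace $U$ and $S$ with their convolutions against an even unimodal bump function of width $T$. For large $T$ we then have $U',S'\ge c/2$ and $U'',S''=O(1/T)$.

Let $\alpha=\beta_u+\beta_s$. Along the orbit, the kernels of $\alpha$ and $\mathcal L_X\alpha$ have slopes $-e^{U+S}$ and $(U'/S')e^{U+S}$. For large $T$, the absolute values of both have positive derivative. These properties survive uniformly small changes of $\alpha$, $\mathcal L_X\alpha$ and $\mathcal L_X^2\alpha$. We can make $\alpha$ smooth by such a change: convolve it along the flow with a narrow bump function, then replace $\alpha$ inside the convolution by a uniformly close smooth section.

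Now $\xi_+=\ker\alpha$ and $\xi_-=\ker\mathcal L_X\alpha$ form a tame supporting bicontact structure. Since $\mathcal L_X\alpha=\iota_Xd\alpha$, the Reeb direction of $\alpha$ lies in $\xi_-$.
\end{proof}

\begin{rmk}\label{rmk:tame}
Theorem \ref{thm:existence}(1) is false if tameness is simply omitted. Let $r$ be a radial coordinate at an orbit of $\cC$. Choose a smooth function $\theta$ on $M\setminus\cC$ with $|X\theta|<\frac12$ that equals $\log\log(1/r)$ plus a constant near that orbit. Starting from a tame structure, replace $\ell_-(x)$ by $\Phi^{-\theta(x)}\ell_-(\phi^{\theta(x)}x)$. The result is still a supporting bicontact structure on $M\setminus\cC$, but now $\ell_-$ converges to $\nu^s$ as $r\to0$. So no red Legendrian edge can end on the orbit transversely to the stable foliation.
\end{rmk}

\subsection{Slides}

A \textbf{slide} is the time-one map of a smooth time-dependent vector field $f_tX$ on $\hM$. It lifts to an equivariant diffeomorphism of $N$ that preserves each fiber and the order on it. In particular, slides act on sections. An arc in $\hM$ is \textbf{neat} if it meets $\partial\hM$ exactly in its endpoints and does so transversely.

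\begin{lem}\label{lem:slide}
Consider a smooth isotopy of a compact 1-manifold in $\hM$ that moves each point along its orbit. Suppose the 1-manifold lies in $\partial\hM$ throughout, or is a union of neat arcs throughout. Then the isotopy is induced by a vector field $f_tX$. If it is an isotopy of neat arcs with stationary endpoints, we may take $f_t=0$ on $\partial\hM$. For a compact family of isotopies, $f_t$ can be chosen to vary continuously.
\end{lem}

\begin{proof}
The velocity of the isotopy is $f_tX$ for a function $f_t$ on the moving submanifold. Extend $f_t$ using a tubular neighborhood. When the endpoints are stationary, first divide $f_t$ by a boundary defining function, then extend, then multiply back. This can be done continuously for nearby isotopies. The requirements on $f_t$ are affine, so local choices can be combined by a partition of unity on the parameter space.
\end{proof}

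\section{Veering triangulations}\label{sec:veering}

From now on $\phi$ has no perfect fits relative to $\cC$.

\subsection{Edge rectangles}

An \textbf{edge rectangle} is a rectangle in $\cO$ that meets $\tC$ exactly in two opposite corners, its \textbf{vertices}. It is \textbf{red} if these are its lower left and upper right corners, and \textbf{blue} otherwise. Each side contains exactly one vertex. A \textbf{cusp} is a point of $\tC$ together with a quadrant at that point, so each edge rectangle has two cusps.

If two edge rectangles meet, their intersection is a possibly degenerate rectangle. They \textbf{overlap} if their interiors meet. In that case their union can be drawn in $\R^2$, with the two foliations vertical and horizontal. For distinct overlapping $R,R'$, we write $R<R'$ if the horizontal extent of $R'$ is contained in that of $R$, and the vertical extent of $R$ is contained in that of $R'$. We write $R\ll R'$ if in addition they have no common vertex.

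Words such as `up' and `left' refer to a local picture of this kind. All our definitions are invariant under rotating the picture by $\pi$, so no orientability is needed. Arguments for blue rectangles are mirror images of those for red ones.

The edges of the lifted triangulation correspond to the edge rectangles. We need two facts from this construction, see \cite[Section 4]{LMT23} and \cite[Section 3.2]{Tsa26}. First, $G$ acts freely on the edge rectangles, with finitely many orbits. Second, the edge rectangles with a given cusp form a chain under $<$ that is isomorphic to $\mathbb Z$, called a \textbf{staircase}. The stabilizer of the cusp is infinite cyclic and acts on this chain by translations.

\begin{lem}\label{lem:trichotomy}
Let $R,R'$ be distinct overlapping edge rectangles. Up to exchanging them, one of the following holds.
\begin{enumerate}
\item $R\ll R'$.
\item $R<R'$, and they share a cusp.
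\item They are \textbf{staggered}: they have the same color, and each contains exactly one corner of the other, in its interior. In this case there is an edge rectangle $R''\supset R\cap R'$, with $R''<R$ and $R''<R'$, that shares one cusp with $R$ and the other with $R'$.
\end{enumerate}
\end{lem}

\begin{proof}
If a side of $R$ and a side of $R'$ lie on one line in the picture, then their vertices lie on one leaf and hence coincide. This gives (2).

Otherwise, note that neither rectangle can contain a whole side of the other, since each side contains a vertex. This leaves (1) and the case where each contains exactly one corner of the other. Those corners are not vertices, so the colors agree. Say both are red and $R'$ is above and to the left of $R$. The lower vertex of $R'$ and the upper vertex of $R$ span a rectangle contained in $R\cup R'$, and this is the required $R''$.
\end{proof}

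\subsection{Cuts and bands}

\begin{prop}[Landry--Minsky--Taylor {\cite[Lemma 5.10]{LMT23}}; see also {\cite[Proposition 6.3]{Tsa26}}]\label{prop:anchor}
One can equivariantly choose a point, the \textbf{anchor}, in the interior of each edge rectangle, so that the following holds. If $R<R'$ share a vertex $s$, then the rectangle spanned by $s$ and the anchor of $R$ is strictly shorter than the one spanned by $s$ and the anchor of $R'$.
\end{prop}

The \textbf{cut} of $R$ is the horizontal segment across $R$ through its anchor. Equivariantly thicken each cut to a closed horizontal \textbf{band} $B_R$ that runs across $R$ and misses its horizontal sides. There are only finitely many orbits of consecutive pairs in staircases. So we can take the bands thin enough that, whenever $R<R'$ share a cusp, all of $B_R$ is at a level strictly between that cusp and $B_{R'}$.

\begin{lem}\label{lem:bands}
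Let $R,R'$ be distinct overlapping edge rectangles. If the top and bottom of $R'$ are at least as high as the top and bottom of $R$ respectively, then $B_{R'}$ is strictly higher than $B_R$.
\end{lem}

\begin{proof}
Case (1) of Lemma \ref{lem:trichotomy} cannot occur. Case (2) follows from the choice of bands. In case (3), apply case (2) to $R,R''$ and then to $R'',R'$.
\end{proof}

\subsection{Skeleta}

For a cusp $\sigma$, let $\Theta_\sigma\subset\partial\hO$ be the open arc of directions pointing into its quadrant. If $R$ has cusps $\sigma$ and $\sigma'$, put
\[
R^*=\intr R\cup\Theta_\sigma\cup\Theta_{\sigma'}\subset\hO.
\]
A \textbf{diagonal} of $R$ is a smooth neat arc in $R^*$ from $\Theta_\sigma$ to $\Theta_{\sigma'}$ whose interior is transverse to both foliations. Its image in $\cO$ is a smooth arc that is transverse to the foliations at the vertices as well. Given a tame bicontact structure, we write $\ell_R=\ell_-$ if $R$ is red and $\ell_R=\ell_+$ if $R$ is blue.

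\begin{defn}[Skeleton]\label{defn:skeleton}
A \textbf{skeleton} is an equivariant family of smooth sections $e_R$ over diagonals $d_R$, one for each edge rectangle, with the following property. If $R\neq R'$ and $z\in d_R\cap d_{R'}$, then, up to exchanging $R$ and $R'$,
\begin{equation}\label{eq:crossing}
R\ll R'\quad\text{and}\quad e_R(z)<e_{R'}(z).
\end{equation}
It is \textbf{steady} if $d_{R'}$ is steeper than $d_R$ at every such $z$ for which the colors agree. It is \textbf{Legendrian} if $\ell_R(e_R(z))$ is tangent to $d_R$ at every interior point $z$ of every $d_R$. A skeleton descends to finitely many disjoint neat arcs in $\hM$, and we use the $C^\infty$ topology on these.
\end{defn}

By Lemma \ref{lem:sweep}, Legendrian skeleta are steady. The following result lets us pass from edges to triangulations.

\begin{prop}[Tsang {\cite[Proposition 4.6]{Tsa26}}]\label{prop:fill}
Suppose we have an equivariant family of smoothly embedded arcs $e_R\subset\tM$, where $e_R$ projects homeomorphically to an arc that joins the vertices of $R$ and is transverse to both foliations. Suppose that for all $R<R'$, the interiors of the two projections are disjoint if $R$ and $R'$ share a vertex, and $e_{R'}$ is above $e_R$ wherever these interiors meet. Then $\Delta$ has a transverse position whose lifted edges are the interiors of the $e_R$.
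\end{prop}

\begin{prop}\label{prop:skeleton}
Every skeleton is the set of edges of a transverse position of $\Delta$. Conversely, consider a transverse position whose edges lie over diagonals of their rectangles, no two of which share an endpoint in $\partial\hO$. Then its edges form a skeleton.
\end{prop}

\begin{proof}
The first statement follows from Proposition \ref{prop:fill}. For the second, consider an orbit segment from $e_R$ up to $e_{R'}$. Since $\ll$ is transitive, we may assume that it meets no other edge. It passes through tetrahedra $t_1,\dots,t_m$, where $e_R$ is the bottom edge of $t_1$ and $e_{R'}$ is the top edge of $t_m$.

In the Agol--Gu\'eritaud construction, each $t_i$ corresponds to a rectangle $T_i$ with one point of $\tC$ in the interior of each side. Its bottom edge joins the two vertical sides, and its top edge joins the two horizontal sides. Moreover $T_{i+1}$ is at least as tall as $T_i$ and at most as wide. Hence $R'$ extends strictly beyond $R$ at the top and bottom, and $R$ extends strictly beyond $R'$ on the left and right. That is, $R\ll R'$.
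\end{proof}

\section{Constructing a guide}\label{sec:guide}

This section makes no reference to a bicontact structure.

Let $\sigma$ be a cusp of $R$, with vertex $s$. Take the closed subrectangle of $R$ made up of $B_R$ and everything between $B_R$ and the horizontal side through $s$. Remove its two sides through $s$, and add $\Theta_\sigma$. We call the result the \textbf{half} $H(R,\sigma)\subset\hO$. The two halves of $R$ both contain the interior of the band. Let
\[
P_\sigma=\bigcup_R H(R,\sigma),
\]
where $R$ runs over the staircase of $\sigma$. Let $P^\circ_\sigma\subset P_\sigma$ be the union of the interiors in $\hO$ of these halves. It is a surface with boundary $\Theta_\sigma$.

\begin{defn}[Guide]\label{defn:guide}
A \textbf{guide} consists of equivariant families of smooth sections $A_\sigma$ over $P_\sigma^\circ$ and $h_R$ over $R^*$, such that:
\begin{enumerate}
\item[(G1)] If $\sigma$ is a cusp of $R$, then $h_R\ge A_\sigma$ on the part of $R^*$ from $\sigma$ up to and including the cut. Equality holds on this part outside $B_R$.
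\item[(G2)] If $R\ll R'$, then $h_R<h_{R'}$ on $R^*\cap R'^*$.
\item[(G3)] If $R<R'$ share a cusp, then $h_R\le h_{R'}$ at all points of $R^*\cap R'^*$ that lie on or beyond the cut of $R'$, as seen from that cusp.
\end{enumerate}
\end{defn}

These conditions only involve the order on the fibers, so slides take guides to guides. The aim of this section is the following proposition.

\begin{prop}\label{prop:guide}
A guide exists.
\end{prop}

\subsection{Ordering the halves}

Let $P=\bigsqcup_\sigma P_\sigma$. A point $a\in P$ is a pair $(\sigma,z)$ with $z\in P_\sigma$. We say that $a$ lies over $z$, and that $R$ \textbf{represents} $a$ if $z\in H(R,\sigma)$.

\begin{lem}\label{lem:cocompact}
The action of $G$ on $P$ is free, proper and cocompact.
\end{lem}

\begin{proof}
There are finitely many orbits of cusps, so it suffices to consider one $P_\sigma$ and a generator $g$ of its stabilizer. Use the two half-leaves bounding $\sigma$ as axes. This identifies the union of the staircase with a subset of $[0,\infty)^2$, and we may choose the coordinates and $g$ so that
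\begin{equation}\label{eq:saddle}
g(x,y)=(x/2,2y).
\end{equation}
Then $P_\sigma\setminus\Theta_\sigma$ is a closed invariant subset of $(0,\infty)^2$. For some $\varepsilon>0$, it contains $\{xy\le\varepsilon\}$ and is contained in $\{xy\le1/\varepsilon\}$. So the action on it is free and proper, and the quotient is compact apart from the end $xy\to0$.

In smooth coordinates near the vertex, $g$ is a hyperbolic saddle whose separatrices are the two half-leaves. It therefore acts on $\Theta_\sigma$ as a translation. A small sector between an arc transverse to $\Theta_\sigma$ and its image under $g$ is a compact fundamental domain for the union of $\Theta_\sigma$ with a neighborhood of that end.
\end{proof}

The same coordinates show that the halves $H(R,\sigma)$ are closed in $P_\sigma$ and are locally finite away from $\Theta_\sigma$. Each of them is a neighborhood of $\Theta_\sigma$.

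\begin{defn}\label{defn:prec}
Let $a,b\in P$ lie over the same point. We write $a\prec b$ if they have representatives $R$ and $R'$, respectively, such that either
\begin{itemize}
\item $R\ll R'$, or
\item $R<R'$, and they share a cusp that is neither the cusp of $a$ nor the cusp of $b$.
\end{itemize}
A \textbf{chain} of length $m$ is a sequence $a_0\prec a_1\prec\dots\prec a_m$.
\end{defn}

Points related by $\prec$ have different cusps. As the arcs $\Theta_\sigma$ are disjoint, a limit of related pairs cannot lie over $\partial\hO$. Local finiteness of the halves then shows that $\prec$ is a closed relation.

If $z\in R$ is not on a horizontal side, let $I_z(R)$ be the vertical segment across $R$ through $z$.

\begin{lem}\label{lem:chain}
Suppose there is a chain of positive length from $a$ to $b$, lying over $z$. Then $I_z(R_b)\not\subset I_z(R_a)$ for all representatives $R_a$ of $a$ and $R_b$ of $b$. In particular, the points of a chain are distinct.
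\end{lem}

\begin{proof}
The point $z$ is not in $\tC$, and it is on no horizontal side of any representative. All the segments $I_z(R)$ lie in one line of the stable leaf of $z$. Parametrize this line with $z=0$, and write $I_z(R)=[-\dn(R),\up(R)]$.

Call a point of $P$ over $z$ \emph{lower} or \emph{upper} according to whether its cusp is at the bottom or the top of its representatives. For a lower point $c$, the number $\dn(c)=\dn(R)$ does not depend on the representative $R$. For an upper point, the same is true of $\up(c)=\up(R)$. Definition \ref{defn:prec} gives the following facts about a step $c\prec c'$, realized by representatives $R,R'$.
\begin{itemize}
\item If both points are lower, then $\dn(c)<\dn(c')$. If both are upper, then $\up(c)<\up(c')$.
\item If one is lower and the other is upper, then $R\ll R'$. So both $\dn$ and $\up$ strictly increase from $R$ to $R'$.
\end{itemize}

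We claim that if $R$ represents a lower point and $R'$ represents an upper point, then
\begin{equation}\label{eq:claim}
\up(R)<\up(R')\quad\Longrightarrow\quad\dn(R)<\dn(R').
\end{equation}
Suppose instead that $\up(R)<\up(R')$ and $\dn(R')\le\dn(R)$. If $R$ and $R'$ overlap, then $B_{R'}$ is strictly higher than $B_R$ by Lemma \ref{lem:bands}. But $z$ is not above $B_R$ and not below $B_{R'}$, a contradiction. If they do not overlap, then they touch along vertical sides through $z$, and these sides have the same vertex. Since $\up(R)\ne\up(R')$, it is the lower vertex of $R$. But the side through this vertex was removed from the lower half of $R$, again a contradiction. This proves \eqref{eq:claim}.

Next we show that $\dn$ strictly increases from each lower point $c$ of the chain to the next lower point $c'$. This is clear if they are adjacent. Otherwise they are separated by upper points $c_1\prec\dots\prec c_j$. Let $R$ be the representative of $c$ used in the step $c\prec c_1$. Let $R'$ be the representative of $c_j$ used in the step $c_j\prec c'$. Then $\up(R)<\up(c_1)\le\up(c_j)=\up(R')$. By \eqref{eq:claim},
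\[
\dn(c)=\dn(R)<\dn(R')<\dn(c').
\]

By symmetry, we may assume that $a$ is lower. If $b$ is lower, we have just shown that $\dn(R_b)>\dn(R_a)$. If $b$ is upper, let $c$ be the last lower point of the chain, and let $R$ be its representative used in the following step. Then $\up(R)<\up(b)=\up(R_b)$. By \eqref{eq:claim}, $\dn(R_b)>\dn(c)\ge\dn(R_a)$. In both cases $I_z(R_b)\not\subset I_z(R_a)$.
\end{proof}

\subsection{Estimating heights}

Fix an equivariant family of continuous sections $\kappa_R:R\to\tM$ over the closed edge rectangles.

\begin{lem}\label{lem:heights}
There is a constant $C_1$ with the following property. If $z\in R\cap R'$ is on no horizontal side of $R$ or $R'$, and $I_z(R')\not\subset I_z(R)$, then $\kappa_R(z)-\kappa_{R'}(z)\le C_1$.
\end{lem}

\begin{proof}
We first find a point $z'\in R\cap R'$ on a vertical side of $R'$ with the following property. If $s$ is the vertex of that side, then either $s\notin R$, or $s$ is a vertex of $R$ and $z'$ is on the horizontal side of $R$ not containing $s$.

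If the rectangles overlap, then by Lemma \ref{lem:trichotomy} either $R<R'$ or they are staggered. In each case some vertical side of $R'$ meets $R$ and has its vertex outside $R$. If they do not overlap, then they touch along vertical sides with a common vertex $s$, and $I_z(R)\subset I_z(R')$. We take $z'$ to be the endpoint of $I_z(R)$ opposite to $s$.

Fix an invariant metric on $\tM$. The sets $\kappa_R(R)$ are compact and fall into finitely many orbits, and the orbits in $\tC$ are locally finite. So there is a uniform $\varepsilon>0$ such that $\kappa_R(z')$ is at distance at least $\varepsilon$ from the orbit $s$. On the other hand, the image under $\kappa_{R'}$ of the vertical side through $s$ is a compact subset of the stable leaf of $s$. So there is a uniform $T$ such that flowing it forward for any time $\ge T$ brings it to distance less than $\varepsilon$ from $s$. Therefore $\kappa_R(z')-\kappa_{R'}(z')<T$.

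If $\kappa_R(z)-\kappa_{R'}(z)>T$, then the difference equals $T$ somewhere on the connected set $R\cap R'$. Since $G$ acts properly on $\tM$, this happens for only finitely many orbits of pairs $(R,R')$. The difference is bounded on these pairs.
\end{proof}

By Lemma \ref{lem:cocompact} and a partition of unity, there is a continuous equivariant section $k:P\to N$. The \textbf{gain} of a chain $a_0\prec\dots\prec a_m$ is $k(a_m)-k(a_0)$.

\begin{lem}\label{lem:gain}
There are constants $C>0$ and $m_0$ such that every chain has gain at least $-C$, and every chain of length at least $m_0$ has positive gain.
\end{lem}

\begin{proof}
Choose a compact set $Z\subset P$ with $GZ=P$. It is covered by finitely many halves. Hence there is a constant $C_0$ such that every $a\in P$ has a representative $R_a$ with $|k(a)-\kappa_{R_a}(z)|\le C_0$, where $z$ is the point under $a$. By Lemmas \ref{lem:chain} and \ref{lem:heights}, every chain has gain at least $-C$, for any positive $C\ge C_1+2C_0$.

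Now suppose a chain has nonpositive gain. Applying this bound to its initial and final segments gives $|k(a_i)-k(a_0)|\le C$ for all $i$. We may assume $a_0\in Z$. By properness, only finitely many translates of $k(Z)$ meet $\phi^{[-C,C]}(k(Z))$. Each translate of $Z$ contains boundedly many points over a given point of $\hO$. Since the $a_i$ are distinct, the length of the chain is bounded.
\end{proof}

\subsection{Stacking the halves}

\begin{lem}\label{lem:stack}
There are a continuous equivariant section $A:P\to N$ and a number $\eta>0$ such that $A(b)-A(a)\ge\eta$ whenever $a\prec b$.
\end{lem}

\begin{proof}
Let $\Sigma=P/G$, and put $\delta(a,b)=k(b)-k(a)$ for $a\prec b$. Let $K_0$ be the set of $G$-orbits of pairs $a\prec b$ with $\delta\le C+1$. It is compact, because $\prec$ is closed, $\delta\ge-C$, and $G$ acts properly on $N$. Set
\[
K=K_0\sqcup(\Sigma\times\Sigma),
\]
and extend $\delta$ by the constant $C+1$ on $\Sigma\times\Sigma$. Let $\partial_0,\partial_1:K\to\Sigma$ be the two coordinate maps. A \emph{string} is a sequence $\rho_1,\dots,\rho_m\in K$ with $\partial_1\rho_i=\partial_0\rho_{i+1}$ for all $i<m$.

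We claim that if $m$ is large, then $\sum\delta(\rho_i)>0$ for every string of length $m$. Suppose exactly $j$ terms lie in $\Sigma\times\Sigma$. The other terms lift to $j+1$ chains, some possibly of length zero. So the sum is at least $j(C+1)-(j+1)C=j-C$, which is positive if $j>C$. If $j\le C$ and $m$ is large, then one of the chains has length at least $m_0$. The sum then exceeds $j(C+1)-jC\ge0$. This proves the claim.

Next we show that there is a continuous function $u:\Sigma\to\R$ with
\begin{equation}\label{eq:coboundary}
\delta+u\circ\partial_1-u\circ\partial_0>0\quad\text{on }K.
\end{equation}
If not, the affine space of functions of this form misses the open cone of positive functions on $K$. The Hahn--Banach theorem then gives a probability measure $\mu$ on $K$ with $(\partial_0)_*\mu=(\partial_1)_*\mu$ and $\int\delta\,d\mu\le0$. Disintegrate $\mu$ over $\partial_0$. Choose $\rho_1$ according to $\mu$, and successively choose $\rho_{i+1}$ according to the conditional measure over $\partial_1\rho_i$. This produces a random string in which every term has law $\mu$. The expectation of $\sum\delta(\rho_i)$ is $m\int\delta\,d\mu\le0$, contradicting the claim.

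Let $\eta>0$ be the minimum of the left side of \eqref{eq:coboundary}, and put $A=k+u$. If $a\prec b$ and $\delta(a,b)\le C+1$, the required inequality is \eqref{eq:coboundary} on $K_0$. If $\delta(a,b)>C+1$, it follows from \eqref{eq:coboundary} on $\Sigma\times\Sigma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:guide}]
Restrict the section of Lemma \ref{lem:stack} to $\bigsqcup P_\sigma^\circ$, and approximate it uniformly by a smooth equivariant one. After decreasing $\eta$, this gives smooth sections $A_\sigma$ that satisfy the same inequality.

Let $R$ have cusps $\sigma,\sigma'$. On $\intr B_R$, define
\[
\overline A_R=\tfrac12(A_\sigma+A_{\sigma'})+\tfrac12\sqrt{(A_\sigma-A_{\sigma'})^2+\eta^2}.
\]
This smooth section lies between $\max(A_\sigma,A_{\sigma'})$ and $\max(A_\sigma,A_{\sigma'})+\eta/2$. Equivariantly choose smooth functions $\chi_R:R^*\to[0,1]$ that equal $1$ near the cut and are supported in $\intr B_R$. On the $\sigma$ side of the cut, set
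\[
h_R=(1-\chi_R)A_\sigma+\chi_R\overline A_R,
\]
and use the same formula with $\sigma'$ on the other side. Then $h_R$ is smooth and satisfies (G1).

At each $z$, the value $h_R(z)$ is at least $A(a)$ for some point $a$ over $z$ represented by $R$. It is also at most $A(a')+\eta/2$ for some such point $a'$. If $R\ll R'$, then every point over $z$ represented by $R$ precedes every point over $z$ represented by $R'$. This gives (G2).

For (G3), let $\sigma$ and $\sigma'$ now be the cusps of $R$ and $R'$ that are not shared. A point $z$ as in (G3) lies beyond $B_R$, and $(\sigma,z)\prec(\sigma',z)$. Hence $h_R(z)=A_\sigma(z)<A_{\sigma'}(z)\le h_{R'}(z)$.
\end{proof}

\section{From guides to edges}\label{sec:edges}

In this section we fix a tame bicontact structure.

\subsection{Characteristic leaves}

A smooth section $h$ over an open subset of $\intr R$ determines the smooth line field $z\mapsto\ell_R(h(z))$. We call its integral curves the \textbf{leaves} of $h$. They are transverse to both foliations, and their images under $h$ are Legendrian. By Lemma \ref{lem:sweep}, a higher section has steeper leaves. We state the resulting comparison principle for red rectangles.

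\begin{lem}\label{lem:comparison}
Let $c$ and $c'$ be leaves of sections $h$ and $h'$, defined over the same interval of horizontal levels. Suppose that $h\le h'$ along $c'$ near every point of $c\cap c'$. If $c'$ is to the left of $c$ at some level, then it is so at all higher levels. If $c'$ is to the right of $c$ at some level, then it is so at all lower levels. This holds both for weak and for strict comparisons.
\end{lem}

\begin{proof}
Near a common point, choose a smooth function that is constant on the leaves of $h$, with nonzero differential, and increases to the left. As $c'$ is at least as steep as these leaves, the function is nondecreasing as we move up $c'$. All the statements follow.
\end{proof}

Let $\sigma$ be a cusp of $R$. Each $\theta\in\Theta_\sigma$ determines a line in $\nu_\theta$, with positive slope if $R$ is red and negative slope if $R$ is blue. By Lemma \ref{lem:sweep}, there is a unique point $\lambda_\sigma(\theta)$ in the fiber over $\theta$ where $\ell_R$ equals this line. The sections $\lambda_\sigma$ are smooth and equivariant. By continuity, the endpoints of any Legendrian skeleton lie on them.

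A guide is \textbf{radial} if $A_\sigma=\lambda_\sigma$ on $\Theta_\sigma$ for all $\sigma$. A \textbf{marking} is an equivariant choice of a point $v_R$ in the interior of each cut.

\begin{lem}\label{lem:landing}
For a radial guide and a marking, the leaf of $h_R$ through $v_R$ is the interior of a diagonal $d_R$. This diagonal depends continuously on the guide, the marking and the bicontact structure, where sections carry the topology of $C^\infty$ convergence on compact sets.
\end{lem}

\begin{proof}
Say $R$ is red, and let $\sigma$ be its lower left cusp, with vertex $s$. Take polar coordinates $(r,\theta)$ at $s$, and let $\psi(r,\theta)$ be the angle of the line field of $A_\sigma$. Radiality says that $\psi(0,\theta)=\theta$. So the spanning vector field
\[
\cos(\psi-\theta)\,\partial_r+\frac{\sin(\psi-\theta)}{r}\,\partial_\theta
\]
extends smoothly to $\Theta_\sigma$ and is transverse to it. Hence there is an open neighborhood $V$ of $\Theta_\sigma$, invariant under the stabilizer $\langle g\rangle$, such that every leaf of $A_\sigma$ meeting $V$ runs down to $\Theta_\sigma$.

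We claim that every leaf of $A_\sigma$ does so. Follow the leaf through a point $z$ down and to the left. It stays in the rectangle $Q$ spanned by $s$ and $z$. By Lemma \ref{lem:cocompact}, $P_\sigma\setminus V$ is the union of the $g$-translates of a compact subset of $(0,\infty)^2$. By \eqref{eq:saddle}, only finitely many of these translates meet $Q$. So if the leaf never entered $V$, it would remain in a compact subset of $P^\circ_\sigma\setminus\Theta_\sigma$. Being monotone, it would converge to a point of this set, which is impossible for a maximal leaf of a nonsingular line field. This proves the claim.

Now follow the leaf of $h_R$ down from $v_R$. It stays to the left of $v_R$. By (G1) and Lemma \ref{lem:comparison}, it stays weakly to the right of the leaf of $A_\sigma$ through $v_R$. So it leaves the band through the interior of $R$. From then on it is a leaf of $A_\sigma$, and so it reaches $\Theta_\sigma$ transversely. The same argument applies at the other cusp. Finally, $d_R$ is a compact integral curve of a smooth line field on $R^*$ transverse to the boundary, which gives the continuous dependence.
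\end{proof}

\subsection{Keeping the diagonals apart}

\begin{defn}[Admissible]\label{defn:admissible}
Let $R<R'$ share a cusp, with vertex $s$. At a horizontal level that meets $R$, we say that $d_R$ and $d_{R'}$ are \textbf{in order} if $d_{R'}$ is strictly closer than $d_R$ to the stable leaf of $s$.

A radial guide with a marking is \textbf{admissible} if the following holds for all consecutive $R<R'$ in every staircase: the diagonals are in order at each level that meets $R$ and lies between the two cuts, inclusive.
\end{defn}

Up to the action of $G$, admissibility consists of finitely many strict inequalities over compact intervals. It is therefore an open condition.

\begin{prop}\label{prop:admissible}
For an admissible guide and marking, the sections $e_R=h_R|_{d_R}$ form a Legendrian skeleton.
\end{prop}

\begin{proof}
The sections are equivariant and Legendrian, so we only have to check \eqref{eq:crossing}.

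Let $R<R'$ be consecutive in a staircase, say red with common lower left cusp $\sigma$. Between the cuts, $d_{R'}$ is strictly to the left of $d_R$. Below the cut of $R$, (G1) gives $h_R\ge A_\sigma=h_{R'}$ on the overlap. So by Lemma \ref{lem:comparison}, $d_R$ stays strictly to the right of $d_{R'}$ as we go down. Near $\Theta_\sigma$ they are distinct leaves of one nonsingular line field, so their endpoints are distinct too. Above the cut of $R'$, (G3) gives $h_R\le h_{R'}$. So $d_{R'}$ stays strictly to the left of $d_R$ as we go up.

Thus the two diagonals are disjoint and are in order at all positive levels that meet $R$. By transitivity, the same holds for any two rectangles in a staircase.

Next suppose $R$ and $R'$ are staggered, and let $R''$ be as in Lemma \ref{lem:trichotomy}. Apply the previous paragraph at the two cusps of $R''$. It shows that $d_{R''}$ lies strictly between $d_R$ and $d_{R'}$ at every level interior to $R\cap R'$. So $d_R$ and $d_{R'}$ are disjoint.

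Hence two diagonals can meet only when their rectangles are related by $\ll$. In that case (G2) gives \eqref{eq:crossing}.
\end{proof}

\subsection{Pushing the guide down}

Fix a smooth function $f:\hM\to[0,1]$ whose zero set is $\partial\hM$. Let $W_\tau$ be the time $\tau$ map of $-fX$. This slide is the identity on $\partial\hM$, so it takes radial guides to radial guides.

\begin{prop}\label{prop:push}
Fix a radial guide $\mathfrak g$ and a marking. Then $W_\tau\mathfrak g$ is admissible for all sufficiently large $\tau$. If $W_\tau\mathfrak g$ is admissible, then so is $W_{\tau'}\mathfrak g$ for all $\tau'\ge\tau$.
\end{prop}

\begin{proof}
Let $R<R'$ be consecutive, say red with a common lower left cusp. Write $d^\tau_R$ for the diagonal given by $W_\tau\mathfrak g$.

As $\tau$ increases, the sections move down and their leaves become flatter. By Lemma \ref{lem:comparison}, the part of $d_R^\tau$ above $v_R$ moves weakly to the right, and the part of $d^\tau_{R'}$ below $v_{R'}$ moves weakly to the left. These are the parts that lie between the two cuts. This proves the second statement.

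The function $f$ is bounded below on every compact orbit segment in the interior of $\hM$. So $W_\tau h_R\to-\infty$ as $\tau\to\infty$, uniformly on compact subsets of $\intr R$. By Lemma \ref{lem:sweep}, its line field converges to the horizontal one, uniformly on compact sets. Since the horizontal line field is uniquely integrable, $d_R^\tau$ follows the cut of $R$ arbitrarily closely along any compact part of its interior. The same holds for $R'$.

Choose a level $y$ that is strictly between the two cuts and below the top of $R$. For large $\tau$, the arc $d^\tau_R$, followed up from $v_R$, passes the right side of $R'$ before it reaches level $y$. Likewise $d^\tau_{R'}$, followed down from $v_{R'}$, is strictly to the left of $v_R$ by the time it reaches level $y$. The first fact puts the diagonals in order above $y$. The second puts them in order between the cut of $R$ and $y$. There are finitely many orbits of consecutive pairs, so the first statement follows.
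\end{proof}

\section{Legendrian position}\label{sec:proofs}

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:parametric}]
Fix one guide $\mathfrak g$, using Proposition \ref{prop:guide}. For $w\in\partial D^n$, let $e_R^w$ be the given Legendrian skeleton, with diagonals $d_R^w$. We modify $\mathfrak g$ by three families of slides.

\textbf{Step 1: Making the guide radial.}
Let $\lambda^w_\sigma$ be the boundary sections determined by $(\xi^w_+,\xi_-^w)$. The arcs $\Theta_\sigma$ are disjoint, and each is translated by its stabilizer. So for each $t\in[0,1]$, the sections
\[
(1-t)A_\sigma|_{\Theta_\sigma}+t\lambda_\sigma^w
\]
descend to finitely many disjoint embedded circles in $\partial\hM$. Lemma \ref{lem:slide} gives a continuous family of slides $E^w$, for $w\in D^n$, such that $E^w\mathfrak g$ is radial for $(\xi^w_+,\xi_-^w)$.

\textbf{Step 2: Making the guide contain the given edges.}
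Let $w\in\partial D^n$, and consider the sections
\[
(1-t)\,(E^wh_R)|_{d^w_R}+t\,e_R^w,\qquad t\in[0,1].
\]
Two of the diagonals $d_R^w,d_{R'}^w$ can meet only if, say, $R\ll R'$. At such a point, the section for $R$ is below the section for $R'$ when $t=0$ by (G2), and when $t=1$ by \eqref{eq:crossing}. Hence it is below for all $t$. So these sections define an isotopy of disjoint neat arcs in $\hM$. The endpoints are stationary, since they lie on the $\lambda_\sigma^w$.

By Lemma \ref{lem:slide}, this isotopy is induced by vector fields $f^w_tX$ that vanish on $\partial\hM$ and depend continuously on $w\in\partial D^n$. Extend them over $D^n$ by $f_t^{rw}=rf_t^w$ for $r\in[0,1]$. If $n=0$, take $f_t=0$. Let $F^w$ be the resulting slides, and put $\mathfrak g^w=F^wE^w\mathfrak g$. These guides are radial.

For $w\in\partial D^n$, let $v_R^w$ be the point where $d_R^w$ crosses the cut. Markings form a product of open intervals, so these extend continuously over $D^n$.

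When $w\in\partial D^n$, the guide $\mathfrak g^w$ contains the Legendrian arc $e_R^w$. So $d_R^w$ is its leaf through $v_R^w$. Moreover, this guide and marking are admissible. Indeed, if $R<R'$ share a cusp, then their diagonals are disjoint. They are in order at the level of the other vertex of $R$, and hence at all levels in between.

\textbf{Step 3: Pushing down.}
By Proposition \ref{prop:push}, openness of admissibility, and compactness of $D^n$, there is a $\tau_0\ge0$ such that $W_{\tau_0}\mathfrak g^w$ is admissible for every $w$. The set $\Omega$ of parameters for which $\mathfrak g^w$ itself is admissible is an open neighborhood of $\partial D^n$. Choose a continuous function $\tau:D^n\to[0,\tau_0]$ that vanishes on $\partial D^n$ and equals $\tau_0$ outside $\Omega$.

By Proposition \ref{prop:push}, $W_{\tau(w)}\mathfrak g^w$ is admissible for every $w$. Proposition \ref{prop:admissible} and Lemma \ref{lem:landing} turn these guides into a continuous family of Legendrian skeleta. It agrees with the given family over $\partial D^n$.

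Taking the family of bicontact structures to be constant gives the last statement of the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
The case $n=0$ of Theorem \ref{thm:parametric} gives a Legendrian skeleton, and Proposition \ref{prop:skeleton} completes it to a Legendrian position. A supporting bicontact structure that is defined on all of $M$ pulls back to a tame one on $\hM$. This proves (1). Part (2) is Proposition \ref{prop:adapted}.
\end{proof}

\subsection{Steady position}

\begin{proof}[Proof of Corollary \ref{cor:steady}]
Let $\{e_R\}$ be a steady skeleton, and choose a tame bicontact structure using Proposition \ref{prop:adapted}. By Lemma \ref{lem:sweep}, each red diagonal $d_R$ has a unique Legendrian lift $e'_R$. Where two red diagonals cross, the steeper one has the higher Legendrian lift. By steadiness, the lifts $e_R$ are ordered in the same way. So linear interpolation is an isotopy of disjoint neat arcs, and Lemma \ref{lem:slide} gives a slide $F$ with $Fe_R=e'_R$ for all red $R$.

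Replace $\ell_-$ by $\ell_-\circ F$, identifying the planes $\nu$ along each fiber of $N$. The red edges are now Legendrian. Modify $\ell_+$ in the same way, using a second slide, to make the blue edges Legendrian. The new line fields are smooth on $\hM$, rotate with nonzero speed, and have slopes of opposite signs. So they define a tame supporting bicontact structure. This proves the first statement.

By Lemma \ref{lem:sweep}, the line field $\ell_-$ of a tame structure is an equivariant diffeomorphism from $N$ to the bundle of lines of positive slope over $\hO$, and it is increasing on each fiber. Conversely, any such diffeomorphism arises in this way. The inverses of these diffeomorphisms form a convex set, and the same holds for $\ell_+$. So any two tame structures are joined by a path of tame structures.

Given two steady skeleta, choose tame structures making them Legendrian, and join these by a path. The case $n=1$ of Theorem \ref{thm:parametric} joins the two skeleta by a path of Legendrian skeleta, all of which are steady.
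\end{proof}

\end{document}
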